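\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{corA}[theoA]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{rema}{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\lgl}{l.gl.dim}
\DeclareMathOperator{\rgl}{r.gl.dim}
\DeclareMathOperator{\wgl}{w.gl.dim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title[A one-relator algebra hereditary on one side]{A one-relator algebra which is hereditary on one side only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

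\begin{abstract}
Over every field, we construct an algebra with twelve generators and one relation in which every right ideal is free, but some left ideal is not projective. Thus finite presentation does not make hereditarity a left-right symmetric property, even for domains. The example belongs to a family of one-relator algebras for which we characterise left and right hereditarity separately. As applications, we determine all pairs of left and right global dimensions of finitely presented algebras, and we show that hereditarity of one-relator algebras over $\mathbb{Q}$ is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Cartan and Eilenberg \cite{CE} asked whether a right hereditary ring has to be left hereditary. Kaplansky \cite{kaplansky} gave the first counterexample, Small \cite{small} found a right Noetherian one, and Jategaonkar \cite{jategaonkar} showed that the two global dimensions can be arbitrarily far apart. There are also domains in which all right ideals are free while some left ideal is not, such as Cohn's one-sided free ideal rings \cite[Sec.~2.10]{cohn}.

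Suitable finiteness conditions do restore the symmetry. Auslander \cite{auslander} proved that the two global dimensions agree for Noetherian rings and for semiprimary rings. By a theorem of Jensen \cite{jensen}, they differ by at most one for an algebra of countable dimension over a field.

This paper settles the question of Cartan and Eilenberg for \emph{finitely presented} algebras over a field. We have not seen this case singled out in print, but the classical counterexamples do not cover it, and we know of no earlier finitely presented one. The familiar sources of finitely presented hereditary algebras are of no help: group algebras, connected graded algebras, Noetherian algebras and the quasi-free algebras of Cuntz and Quillen \cite{cuntz-quillen} are all hereditary on both sides or on neither. We shall see that the symmetry fails as soon as a single defining relation is allowed. The homological algebra of one-relator algebras was studied by Dicks \cite{dicks}, who determined their global dimension in the graded case.

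\subsection{Main results and strategies}
A ring is a \emph{right fir} if each of its right ideals is a free module of unique rank. Such a ring is a right hereditary domain. We write $[s,t]=st-ts$.

\begin{theoA}\label{main}
Let $k$ be any field, and let $R$ be the $k$-algebra with generators
\[a,\ b,\ c,\ p,\ q,\ u_a,\ u_b,\ u_c,\ v_1,\ v_2,\ v_3,\ v_4\]
and the single relation
\begin{multline*}
[a,u_a]+[b,u_b]+[c,u_c]+v_1(ac-ca^2)+v_2(bc+cb-c)\\
+v_3\,cab+v_4(1-pca-qca^2)=0\,.
\end{multline*}
Then $R$ is a right fir, but it is not left hereditary. More precisely,
\[\rgl R=\wgl R=1\qquad\text{and}\qquad \lgl R=2\,.\]
\end{theoA}

We deduce this from a description of all algebras with a relation of this shape. Let $Z$ be a finite set, $Z_0\subseteq Z$ a non-empty subset, $A=k\langle Z\rangle$ the free algebra, and $h=(h_1,\ldots,h_n)$ a tuple of elements of $A$. Put
\begin{equation}\label{presentation}
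R(Z,Z_0,h)=k\Big\langle Z,\ u_z\ (z\in Z_0),\ v_1,\ldots,v_n\ \Big|\ \sum_{z\in Z_0}[z,u_z]+\sum_{j=1}^n v_jh_j\Big\rangle\,.
\end{equation}
Call a $k$-subspace of an $A$-module \emph{stable} if every $z\in Z_0$ maps it into itself. The two sides of $R(Z,Z_0,h)$ are governed by the following two conditions.
\begin{itemize}
\item[(F)] No left $A$-module contains a non-zero finite-dimensional stable subspace which is annihilated by $h_1,\ldots,h_n$.
\item[(C)] No left $A$-module contains an infinite chain $D_1\subsetneq D_2\subsetneq\ldots$ of finite-dimensional stable subspaces for which $\sum_{i,j}h_jD_i$ is finite-dimensional.
\end{itemize}

\begin{theoA}\label{criterion}
The algebra $R=R(Z,Z_0,h)$ has left and right global dimension at most $2$, and the following hold.
\begin{enumerate}
\item[(a)] $R$ is a right fir $\iff$ $R$ is right hereditary $\iff$ $\wgl R\le 1$ $\iff$ Condition $\mathrm{(F)}$ holds.
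\item[(b)] $R$ is a left fir $\iff$ $R$ is left hereditary $\iff$ Condition $\mathrm{(C)}$ holds.
\end{enumerate}
\end{theoA}

The algebra \eqref{presentation} is the tensor algebra of a finitely presented $A$-bimodule $M$ which is flat on either side. It is left hereditary precisely when $M\otimes_AX$ is projective for every left $A$-module $X$. Criteria of this kind are classical for triangular matrix rings \cite[Ch.~4]{goodearl}, and Lackmann and Li \cite{lackmann-li} proved one for free tensor categories over directed quivers.

The difficulty is to satisfy the criterion on one side only. It is easy to write down flat bimodules which do so, but a finitely presented flat bimodule is projective and then satisfies it on both sides. So the projectivity of the modules $Y\otimes_AM$ cannot come from a splitting of bimodules. We obtain it by counting dimensions in $Y$. The count resembles the passage to a self-sufficient closure in Hrushovski's predimension constructions \cite{hrushovski}.

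The sum of commutators in \eqref{presentation} is the preprojective relation of a quiver with one vertex. As for deformed preprojective algebras \cite{cb-holland}, traces obstruct the solvability of the corresponding linear equation, and this gives the necessity of (C). Finally, we separate (F) from (C) with operators modelled on the period-doubling sequence.

\subsection{Applications}
Theorem \ref{main} shows that Jensen's bound is sharp for finitely presented algebras in every positive dimension.

\begin{corA}\label{pairs}
Let $k$ be a field and let $l,r\ge 0$ be integers. There is a non-zero finitely presented $k$-algebra of left global dimension $l$ and right global dimension $r$ if and only if either $l=r$, or $|l-r|=1$ and $l,r\ge 1$.
\end{corA}

When $Z_0=Z$, the two conditions coincide, and Theorem \ref{criterion} yields a large supply of two-sided firs.

\begin{corA}\label{two-sided}
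The algebra $R(Z,Z,h)$ is left hereditary if and only if it is right hereditary. This happens if and only if the algebra $k\langle Z\mid h_1,\ldots,h_n\rangle$ has no non-zero finite-dimensional module, and then $R(Z,Z,h)$ is a left and right fir.

Consequently, no algorithm decides whether a given finitely generated one-relator algebra over $\mathbb{Q}$ is hereditary.
\end{corA}

\subsection{Open questions}
Our relation has many terms, and we have made no attempt to minimise the number of generators.

\begin{question}
Is there a finitely presented monoid whose algebra over a field is hereditary on exactly one side?
\end{question}

\begin{question}
Can an algebra with two generators and one relation be hereditary on exactly one side?
\end{question}

\subsection{Organisation}
\begin{itemize}
\item Section \ref{preliminaries} treats tensor algebras over a free algebra and introduces the bimodule $M$.
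\item Section \ref{necessity} shows that Conditions (F) and (C) are necessary.
\item Section \ref{sufficiency} shows that they are sufficient and completes the proof of Theorem \ref{criterion}.
\item Section \ref{applications} contains the proofs of Theorem \ref{main} and of the two corollaries.
\end{itemize}

\section{Preliminaries}\label{preliminaries}

Throughout, $k$ is a field, rings and modules are unital, and $\otimes$ means $\otimes_k$. We keep the data $Z$, $Z_0$, $A$ and $h$ of the introduction. The free algebra $A$ is a left and right fir \cite[Ch.~2]{cohn}. Hence every submodule of a projective $A$-module is free, by Kaplansky's theorem \cite[Thm.~I.5.3]{CE}.

\subsection{Tensor algebras over a free algebra}
In this subsection, $M$ is any $A$-bimodule which is flat as a left and as a right module. Let
\[T=\bigoplus_{m\ge 0}T_m\,,\qquad T_0=A\,,\qquad T_m=M\otimes_AT_{m-1}\,,\]
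be its tensor algebra, and let $T_+=\bigoplus_{m\ge1}T_m$. We state the results for left modules. The versions for right modules follow by passing to opposite rings.

\begin{lemma}\label{at-most-two}
We have $\lgl T\le 2$.
\end{lemma}

\begin{proof}
By \cite[Sec.~2]{cuntz-quillen}, there is an exact sequence of $T$-bimodules
\[0\longrightarrow T\otimes_AM\otimes_AT\longrightarrow T\otimes_AT\longrightarrow T\longrightarrow 0\,.\]
It splits as a sequence of right modules. For each left $T$-module $N$, it therefore gives an exact sequence
\[0\longrightarrow T\otimes_A(M\otimes_AN)\longrightarrow T\otimes_AN\longrightarrow N\longrightarrow 0\,.\]
Since $T$ is a flat right $A$-module and $A$ is hereditary, the first two terms have projective dimension at most $1$.
\end{proof}

\begin{lemma}\label{descent}
Let $X$ be a left $A$-module. If $T$ is left hereditary, then $M\otimes_AX$ is a projective $A$-module. If $\wgl T\le 1$, then it is a flat $A$-module.
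\end{lemma}

\begin{proof}
Write $X=P/K_0$ with $P$ free, and consider the submodule
\[K=K_0\oplus\bigoplus_{m\ge1}T_m\otimes_AP\]
of the free $T$-module $T\otimes_AP$. It is projective in the first case and flat in the second. The $A$-module
\[A\otimes_TK=K/T_+K\cong K_0\oplus(M\otimes_AX)\]
inherits the respective property, and so do its direct summands.
\end{proof}

Flatness of $M$ and statement (3) below correspond to Conditions (A) and (B) of \cite{lackmann-li}. The proof of (3) $\Rightarrow$ (1) uses the splitting argument of \cite[Sec.~6]{lackmann-li}, applied here to leading terms.

\begin{prop}\label{tensor-criterion}
The following are equivalent:
\begin{enumerate}
\item $T$ is a left fir,
\item $T$ is left hereditary,
\item $M\otimes_AX$ is projective for every left $A$-module $X$,
\item $M\otimes_AX$ is projective for every cyclic left $A$-module $X$.
\end{enumerate}
\end{prop}

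\begin{proof}
Clearly (1) implies (2), and (2) implies (4) by Lemma \ref{descent}.

\emph{(4) $\Rightarrow$ (3).} Every module $X$ is the union of a continuous well-ordered chain of submodules which starts at $0$ and has cyclic quotients. The functor $M\otimes_A-$ is exact and preserves directed unions. So $M\otimes_AX$ has such a chain with projective quotients, and it is the direct sum of these quotients.

\emph{(3) $\Rightarrow$ (1).} Let $J$ be a left ideal of $T$. Put $J_m=J\cap(T_0\oplus\ldots\oplus T_m)$, and let $L_m\subseteq T_m$ consist of the degree $m$ components of the elements of $J_m$. With $L_{-1}=0$, each $L_m$ is a left $A$-module containing $ML_{m-1}$. For $m\ge1$, flatness of $M$ gives
\[ML_{m-1}\cong M\otimes_AL_{m-1}\qquad\text{and}\qquad T_m/ML_{m-1}\cong M\otimes_A(T_{m-1}/L_{m-1})\,.\]
The last module is projective by (3), so its submodule $L_m/ML_{m-1}$ is free. The left ideal $L_0$ of $A$ is free as well.

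For each $m\ge 0$, choose a family $B_m$ in $J_m$ whose degree $m$ components $\bar\beta$, $\beta\in B_m$, represent a basis of $L_m/ML_{m-1}$. Then $L_m=ML_{m-1}\oplus\bigoplus_{\beta\in B_m}A\bar\beta$. By induction on $m$, the map
\[\bigoplus_{i\le m}\ \bigoplus_{\beta\in B_i}T_{m-i}\longrightarrow L_m\,,\qquad (t_\beta)\longmapsto\sum t_\beta\bar\beta\,,\]
is bijective. Let $F$ be the free $T$-module on the disjoint union of the $B_i$, filtered by degree with $B_i$ placed in degree $i$. We have shown that the natural map $F\to J$ induces a bijection of associated graded groups. Both filtrations are exhaustive and bounded below, so $F\cong J$. Ranks of free $T$-modules are unique because there is a ring homomorphism $T\to A\to k$.
\end{proof}

\subsection{The bimodule of the relation}\label{bimodule}
Let $I=Z_0\sqcup\{1,\ldots,n\}$. For a right $A$-module $Y$ and a left $A$-module $X$, define
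\begin{align*}
\Phi_{Y,X}\colon Y\otimes X&\longrightarrow(Y\otimes X)^I\,,\\
y\otimes x&\longmapsto\big((yz\otimes x-y\otimes zx)_{z\in Z_0},\ (y\otimes h_jx)_{1\le j\le n}\big)\,.
\end{align*}
The map $\Phi_{A,A}$ is a homomorphism of free bimodules, and $\Phi_{Y,X}=Y\otimes_A\Phi_{A,A}\otimes_AX$. From now on,
\[M=\coker\Phi_{A,A}\qquad\text{and}\qquad R=R(Z,Z_0,h)\,.\]
If the standard generators of the bimodule $(A\otimes A)^I$ are called $u_z$ and $v_j$, then $\Phi_{A,A}(1\otimes1)$ is the relator in \eqref{presentation}. Hence $R$ is the tensor algebra of $M$ over $A$.

\begin{lemma}\label{resolutions}
For all $X$ and $Y$, the sequences
\begin{gather*}
0\longrightarrow A\otimes X\xrightarrow{\ \Phi_{A,X}\ }(A\otimes X)^I\longrightarrow M\otimes_AX\longrightarrow0\,,\\
0\longrightarrow Y\otimes A\xrightarrow{\ \Phi_{Y,A}\ }(Y\otimes A)^I\longrightarrow Y\otimes_AM\longrightarrow0
\end{gather*}
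are exact. Moreover, $M$ is flat as a left and as a right $A$-module.
\end{lemma}

\begin{proof}
For exactness, only the injectivity of the first maps needs proof. Fix $z\in Z_0$ and grade $A\otimes X$ by word length in $A$. If $\tau\neq 0$ has top degree $d$, then the $z$-coordinate of $\Phi_{A,X}(\tau)$ has a non-zero component in degree $d+1$. So $\Phi_{A,X}$ is injective, and the same argument applies to $\Phi_{Y,A}$.

In particular, $\Phi_{A,A}$ is a free resolution of $M$ on either side. It follows that $\Tor_1^A(M,X)=\ker\Phi_{A,X}=0$ and $\Tor_1^A(Y,M)=\ker\Phi_{Y,A}=0$.
\end{proof}

Thus the previous subsection applies to $T=R$, on both sides.

\begin{rema}\label{C-implies-F}
Condition (C) implies (F). Indeed, if $V\subseteq X$ violates (F), then the subspaces $D_i=V^i$ of a countable direct sum of copies of $X$ violate (C).
\end{rema}

\section{Necessity}\label{necessity}

In this section we show that a failure of (F) destroys the flatness of some module $M\otimes_AX$, and that a failure of (C) destroys its projectivity.

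\begin{lemma}\label{F-necessary}
If $\wgl R\le1$, then Condition $\mathrm{(F)}$ holds.
\end{lemma}

\begin{proof}
Let $V$ be a finite-dimensional stable subspace of a left $A$-module $X$, annihilated by all $h_j$. Make $Y=V^*$ a right $A$-module by setting $yz=y\circ z$ for $z\in Z_0$ and letting the other generators act as zero. Identify $Y\otimes X$ with $\Hom_k(V,X)$, and let $\iota$ be the inclusion. The coordinates of $\Phi_{Y,X}(\iota)$ are $\iota z-z\iota$ and $h_j\iota$, which all vanish.

By Lemma \ref{resolutions}, the kernel of $\Phi_{Y,X}$ is $\Tor_1^A(Y,M\otimes_AX)$. This group is zero by Lemma \ref{descent}. Hence $\iota=0$ and $V=0$.
\end{proof}

\begin{prop}\label{C-necessary}
If $R$ is left hereditary, then Condition $\mathrm{(C)}$ holds.
\end{prop}

\begin{proof}
Suppose that $D_1\subsetneq D_2\subsetneq\ldots$ are finite-dimensional stable subspaces of $X$ and that $H=\sum_{i,j}h_jD_i$ is finite-dimensional. We may assume $D_1\ne0$, and we put $D_0=0$. Make the external direct sum $N=\bigoplus_{i\ge1}D_i$ a left $A$-module by letting $Z_0$ act on each summand by restriction and the other generators act as zero. The projections $\lambda_i\colon N\to D_i$ commute with $Z_0$.

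Choose a basis of $X$ which contains a basis of each $D_i$, and pick a basis vector $d_i\in D_i\setminus D_{i-1}$ for each $i\ge1$. Let $g\colon X\to N$ be the linear map which sends $d_i$ to its copy in the $i$-th summand and kills all other basis vectors. Then the endomorphism $\lambda_ig|_{D_i}$ of $D_i$ has trace $1$ for every $i$.

By Lemma \ref{descent}, $M\otimes_AX$ is projective, so the injection $\Phi_{A,X}$ splits. Thus the $A$-linear map $A\otimes X\to N$ induced by $g$ factors through $\Phi_{A,X}$. Explicitly, there are $k$-linear maps $\psi_z,\psi_j\colon X\to N$ with
\[g=\sum_{z\in Z_0}(z\psi_z-\psi_zz)+\sum_{j=1}^n\psi_jh_j\,.\]
Each $\psi_j(H)$ is finite-dimensional, so it is killed by $\lambda_i$ for all large $i$. For such $i$, we obtain
\[\lambda_ig|_{D_i}=\sum_{z\in Z_0}\big[\,z|_{D_i},\ \lambda_i\psi_z|_{D_i}\big]\,.\]
The right-hand side has trace $0$, a contradiction.
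\end{proof}

\section{Sufficiency}\label{sufficiency}

By Proposition \ref{tensor-criterion}, it is enough to tensor $M$ with cyclic modules. These have at most countable dimension over $k$, and we exhaust them by well-chosen finite-dimensional subspaces.

\subsection{A projectivity criterion}
We use the following lemma for right modules, as stated, and also for left modules.

\begin{lemma}\label{exhaustion}
Let $\Phi\colon P\to Q$ be a homomorphism of right $A$-modules. Suppose that $P$ and $Q$ are the unions of chains of submodules $0=P_0\subseteq P_1\subseteq\ldots$ and $0=Q_0\subseteq Q_1\subseteq\ldots$ with finitely generated free quotients, and that $\Phi(P_i)\subseteq Q_i$. Let
\[\Psi_i\colon P_{i+1}/P_i\longrightarrow Q_{i+1}/Q_i\]
be the induced maps. If $\Psi_i\otimes_AX$ is injective for all $i$ and all left $A$-modules $X$, then $\coker\Phi$ is projective.
\end{lemma}

\begin{proof}
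Taking $X=A$ shows that $\Psi_i$ is injective. The hypothesis then says that $\Tor_1^A(\coker\Psi_i,X)=0$ for all $X$. So $\coker\Psi_i$ is flat and finitely presented, and hence projective. The snake lemma gives exact sequences
\[0\longrightarrow Q_i/\Phi(P_i)\longrightarrow Q_{i+1}/\Phi(P_{i+1})\longrightarrow\coker\Psi_i\longrightarrow0\,,\]
which split. Passing to the colimit, we find $\coker\Phi\cong\bigoplus_i\coker\Psi_i$.
\end{proof}

\subsection{Right modules}
Let $Y$ be a right $A$-module. For a finite-dimensional subspace $W\subseteq Y$, put
\[W^\circ=\{w\in W\mid wz\in W\text{ for all }z\in Z_0\}\,,\qquad\delta(W)=\dim W/W^\circ\,.\]

\begin{defi}
The subspace $W$ is \emph{closed} if $\delta(W')\ge\delta(W)$ for every finite-dimensional subspace $W'$ with $W\subseteq W'\subseteq Y$.
\end{defi}

The zero subspace is closed. Every finite-dimensional subspace lies in a closed one: among the finite-dimensional subspaces containing it, take one on which $\delta$ is minimal.

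\begin{prop}\label{F-sufficient}
If Condition $\mathrm{(F)}$ holds, then $Y\otimes_AM$ is projective for every cyclic right $A$-module $Y$.
\end{prop}

\begin{proof}
Choose closed subspaces $0=W_0\subseteq W_1\subseteq\ldots$ with union $Y$. The subspaces $W_i^\circ$ also form an ascending chain with union $Y$. We apply Lemma \ref{exhaustion} to $\Phi_{Y,A}$, with
\[P_i=W_i^\circ\otimes A\qquad\text{and}\qquad Q_i=(W_i\otimes A)^I\,.\]

Fix $i$ and a left $A$-module $X$, and write $W=W_i$. Take an element of the kernel of $\Psi_i\otimes_AX$. It can be represented as $\sum_{s=1}^dy_s\otimes x_s$, where the $x_s\in X$ are linearly independent and the $y_s\in W_{i+1}^\circ$ are linearly independent modulo $W^\circ$. We must show that $d=0$. For all $z\in Z_0$ and all $j$, we have
\begin{equation}\label{right-equations}
\sum_sy_sz\otimes x_s=\sum_sy_s\otimes zx_s\quad\text{and}\quad\sum_sy_s\otimes h_jx_s=0\quad\text{in }(Y/W)\otimes X\,.
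\end{equation}

Let $U$ be the span of the $y_s$, and put $W'=W+U$. Applying to the first equation functionals on $X$ dual to the $x_s$, we see that $y_sz\in W'$ for all $s$ and $z$. Hence $(W')^\circ$ contains $W^\circ\oplus U$, and
\[\delta(W')\le\delta(W)+\dim W'/W-d\,.\]
As $W$ is closed, this forces $\dim W'/W\ge d$. So the $y_s$ are linearly independent even modulo $W$.

We may therefore apply to \eqref{right-equations} functionals on $Y/W$ dual to the $y_s$. The first equation shows that the span of the $x_s$ is stable, and the second shows that it is annihilated by all $h_j$. By (F), this span is zero, so $d=0$.
\end{proof}

\subsection{Left modules}
On this side the elements $h_j$ act on the module to be exhausted, so we work with pairs of subspaces. Let $X$ be a left $A$-module. For finite-dimensional subspaces $W,H\subseteq X$, put
\[W^H=\{w\in W\mid zw\in W\text{ for all }z\in Z_0,\text{ and }h_jw\in H\text{ for all }j\}\,.\]

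\begin{defi}
The pair $(W,H)$ is \emph{saturated} if $W^H$ contains every finite-dimensional subspace $V\subseteq X$ which satisfies
\begin{equation}\label{witness}
zV\subseteq W+V\ \text{ for all }z\in Z_0\qquad\text{and}\qquad h_jV\subseteq H\ \text{ for all }j\,.
\end{equation}
\end{defi}

Condition (F) says exactly that the pair $(0,0)$ is saturated in every left module.

\begin{lemma}\label{saturation}
Assume Condition $\mathrm{(C)}$. For all finite-dimensional subspaces $W,H\subseteq X$, there is a finite-dimensional subspace $W'\supseteq W$ such that $(W',H)$ is saturated.
\end{lemma}

\begin{proof}
Suppose not, and put $W_0=W$. Given $W_i$, choose a finite-dimensional subspace $V_i\not\subseteq W_i^H$ which satisfies \eqref{witness} for the pair $(W_i,H)$, and put $W_{i+1}=W_i+V_i$. Then
\[W_i^H+V_i\subseteq W_{i+1}^H\,.\]
It follows that the subspaces $W_i^H$ increase strictly, and that the natural maps $W_i/W_i^H\to W_{i+1}/W_{i+1}^H$ are surjective. After discarding finitely many terms and renumbering, we may assume that all these maps are bijective.

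Let $E$ be a complement of $W_0^H$ in $W_0$. Then $W_i=W_i^H\oplus E$ for every $i$. In particular, $E$ meets $D=\bigcup_iW_i^H$ trivially, so there is a linear projection $\pi$ of $X$ onto $E$ which vanishes on $D$.

Since $A$ is free on $Z$, we can define a second $A$-module structure on the vector space $X$. We let $z\in Z_0$ act as $(1-\pi)z$ and leave the action of the other generators unchanged. Each $W_i^H$ is stable for the new structure, because
\[(1-\pi)zW_i^H\subseteq(1-\pi)W_i=W_i^H\,.\]
The operators of finite rank form an ideal of $\mathrm{End}_k(X)$. Hence the old and the new action of $h_j$ differ by an operator of finite rank. The old action maps $D$ into $H$, so the new one maps $D$ into a finite-dimensional space. The chain $W_0^H\subsetneq W_1^H\subsetneq\ldots$ now contradicts (C).
\end{proof}

\begin{prop}\label{C-sufficient}
If Condition $\mathrm{(C)}$ holds, then $M\otimes_AX$ is projective for every cyclic left $A$-module $X$.
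\end{prop}

\begin{proof}
By Remark \ref{C-implies-F}, the pair $(W_0,H_0)=(0,0)$ is saturated. Let $e_1,e_2,\ldots$ span $X$. Put $H_{i+1}=H_i+ke_{i+1}$, and use Lemma \ref{saturation} to choose $W_{i+1}\supseteq W_i+ke_{i+1}$ such that $(W_{i+1},H_{i+1})$ is saturated. The ascending chains $(W_i)$, $(H_i)$ and $(W_i^{H_i})$ all have union $X$. We apply the left-hand version of Lemma \ref{exhaustion} to $\Phi_{A,X}$, with
\[P_i=A\otimes W_i^{H_i}\qquad\text{and}\qquad Q_i=(A\otimes W_i)^{Z_0}\oplus(A\otimes H_i)^n\,.\]

Fix $i$ and a right $A$-module $Y$. Represent an element of the kernel of $Y\otimes_A\Psi_i$ as $\sum_sy_s\otimes x_s$, with $x_s\in W_{i+1}^{H_{i+1}}$ and linearly independent $y_s\in Y$. For all $z\in Z_0$ and all $j$, we have
\[\sum_s(y_sz\otimes x_s-y_s\otimes zx_s)\in Y\otimes W_i\qquad\text{and}\qquad\sum_sy_s\otimes h_jx_s\in Y\otimes H_i\,.\]
Applying functionals on $Y$ dual to the $y_s$, we see that the span $V$ of the $x_s$ satisfies \eqref{witness} for the pair $(W_i,H_i)$. By saturation, $V\subseteq W_i^{H_i}$, so the element is zero.
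\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The bound on the global dimensions is Lemma \ref{at-most-two}, used on both sides.

(a) A right fir is right hereditary, and a right hereditary ring has weak global dimension at most $1$. The latter property implies (F) by Lemma \ref{F-necessary}. If (F) holds, then $R$ is a right fir by Proposition \ref{F-sufficient} and the right-hand version of Proposition \ref{tensor-criterion}.

(b) A left fir is left hereditary, and left hereditarity implies (C) by Proposition \ref{C-necessary}. If (C) holds, then $R$ is a left fir by Propositions \ref{C-sufficient} and \ref{tensor-criterion}.
\end{proof}

\section{Applications}\label{applications}

\subsection{A one-sided fir with one relation}
The algebra of Theorem \ref{main} is $R(Z,Z_0,h)$ for $Z=\{a,b,c,p,q\}$, $Z_0=\{a,b,c\}$ and
\[h_1=ac-ca^2\,,\quad h_2=bc+cb-c\,,\quad h_3=cab\,,\quad h_4=1-pca-qca^2\,.\]

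\begin{lemma}\label{example-F}
These data satisfy Condition $\mathrm{(F)}$.
\end{lemma}

\begin{proof}
Otherwise, choose a non-zero finite-dimensional stable subspace $V$ of some left $A$-module, annihilated by $h_1,\ldots,h_4$, and of least dimension with these properties. By $h_4$, every $v\in V$ satisfies
\[v=pcav+qca^2v\,.\]
Therefore $a$ is injective on $V$, and $cV\neq0$.

The subspace $cV\subseteq V$ is mapped into itself by $c$. It is also mapped into itself by $a$ and $b$, since $h_1$ and $h_2$ give $acv=ca^2v$ and $bcv=c(v-bv)$. By minimality, $cV=V$. So both $a$ and $c$ act bijectively on $V$. Now $h_3$ shows that $b$ acts on $V$ as zero, and then $h_2$ shows that $c$ does too. This is a contradiction.
\end{proof}

\begin{lemma}\label{example-C}
These data do not satisfy Condition $\mathrm{(C)}$.
\end{lemma}

\begin{proof}
For $m\ge0$, let $X_m$ be the space of functions $\mathbb{Z}/2^m\to k$, and put $X=\bigoplus_{m\ge0}X_m$. Each element of $\mathbb{Z}/2^{m+1}$ can be written uniquely as $2t$ or $2t+1$ with $t\in\mathbb{Z}/2^m$. We can thus define $\beta_m\in X_m$ by the period-doubling recursion
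\[\beta_0=0\,,\qquad\beta_{m+1}(2t)=1-\beta_m(t)\,,\qquad\beta_{m+1}(2t+1)=0\,.\]
Let $a$ and $b$ act on each $X_m$ by
\[(af)(t)=f(t+1)\,,\qquad(bf)(t)=\beta_m(t)f(t)\,.\]
Let $c$ kill $X_0$ and map $X_{m+1}$ to $X_m$ by $(cf)(t)=f(2t)$.

The elements $h_1$, $h_2$ and $h_3$ annihilate $X_0$, because $a$ and $b$ preserve this space and $c$ kills it. For $f\in X_{m+1}$, we compute
\begin{align*}
(acf)(t)&=f(2t+2)=(ca^2f)(t)\,,\\
(bcf+cbf)(t)&=\big(\beta_m(t)+\beta_{m+1}(2t)\big)f(2t)=(cf)(t)\,,\\
(cabf)(t)&=\beta_{m+1}(2t+1)f(2t+1)=0\,.
\end{align*}
Hence $h_1$, $h_2$ and $h_3$ annihilate all of $X$.

Next, $(caf)(t)=f(2t+1)$ and $(ca^2f)(t)=f(2t+2)$, so
\[(ca,\,ca^2)\colon X_{m+1}\longrightarrow X_m\oplus X_m\]
is bijective. Let $p,q\colon X_m\to X_{m+1}$ be the two components of its inverse. This completes the definition of a left $A$-module structure on $X$. The element $h_4$ annihilates every $X_{m+1}$ and is the identity on $X_0$.

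The subspaces $D_i=X_0\oplus\ldots\oplus X_i$ are finite-dimensional and stable, they increase strictly, and $\sum_{i,j}h_jD_i=X_0$ is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{criterion} and Lemmas \ref{example-F} and \ref{example-C}, the algebra $R$ is a right fir and $\lgl R=2$. It is a domain with a proper quotient $k$, so it is not a division ring and therefore not von Neumann regular. Thus $1\le\wgl R\le\rgl R\le1$.
\end{proof}

\subsection{Pairs of global dimensions}
We need two classical facts.

\begin{prop}[{\cite{jensen}, \cite[Thm.~7.5.3]{mcconnell-robson}}]\label{classical}
Let $\Lambda$ be a non-zero ring.
\begin{enumerate}
\item[(a)] If every left ideal of $\Lambda$ is countably generated, then $\lgl\Lambda\le\wgl\Lambda+1$.
\item[(b)] The polynomial ring $\Lambda[t]$ satisfies $\lgl\Lambda[t]=\lgl\Lambda+1$.
\end{enumerate}
The same statements hold on the right.
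\end{prop}

\begin{proof}[Proof of Corollary \ref{pairs}]
A finitely presented algebra has at most countable dimension. By Proposition \ref{classical}(a), both of its global dimensions lie between $w$ and $w+1$, where $w$ is its weak global dimension. If one of them is $0$, then the algebra is semisimple and the other is $0$ too. So the stated conditions are necessary.

Conversely, the polynomial ring in $m$ variables over $k$ realises $(l,r)=(m,m)$. With $R$ as in Theorem \ref{main}, the finitely presented algebra $R[t_1,\ldots,t_m]$ realises $(m+2,m+1)$ by Proposition \ref{classical}(b). Its opposite realises $(m+1,m+2)$.
\end{proof}

\subsection{Two-sided firs and undecidability}
The undecidability statement rests on the following theorem of Bridson and Wilton.

\begin{prop}[{\cite[Thm.~A]{bridson-wilton}}]\label{bw}
There is no algorithm which decides whether the group given by a finite presentation has a non-trivial finite quotient.
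\end{prop}

\begin{proof}[Proof of Corollary \ref{two-sided}]
Let $Z_0=Z$ and $S=k\langle Z\mid h_1,\ldots,h_n\rangle$. Stable subspaces are now submodules, so (F) says that $S$ has no non-zero finite-dimensional module. Suppose that a chain $(D_i)$ violates (C). The finite-dimensional space $\sum_{i,j}h_jD_i$ lies in the union of the chain, and hence in some $D_m$. Then $D_{m+1}/D_m$ is a non-zero finite-dimensional $S$-module. Together with Remark \ref{C-implies-F}, this shows that (F) and (C) are equivalent. The first part of the corollary follows from Theorem \ref{criterion}.

Now let $k=\mathbb{Q}$, and let $G$ be a finitely presented group with generators $g_1,\ldots,g_s$, where $s\ge 1$. Form $S$ from the group algebra $\mathbb{Q}G$ by adjoining generators $p_1,\ldots,p_s$ and the relation
\[\sum_{i=1}^sp_i(g_i-1)=1\,.\]
A finite presentation of $S$, and with it the one-relator algebra $R(Z,Z,h)$, can be computed from the presentation of $G$.

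A $\mathbb{Q}G$-module structure on $V$ extends to $S$ if and only if the map $V\to V^s$, $v\mapsto((g_i-1)v)_i$, is injective, that is, if and only if $V^G=0$. If $G$ has a non-trivial finite quotient, then the augmentation ideal of the rational group algebra of that quotient is a non-zero finite-dimensional module of this kind. Conversely, given such a module $V$, the image of $G$ in $\mathrm{GL}(V)$ is non-trivial. Finitely generated linear groups are residually finite \cite{malcev}, so $G$ has a non-trivial finite quotient.

Hence $R(Z,Z,h)$ is hereditary if and only if $G$ has no non-trivial finite quotient, and Proposition \ref{bw} finishes the proof.
\end{proof}

\begin{exam}
The first Weyl algebra has a non-zero finite-dimensional module exactly when $k$ has positive characteristic. By Corollary \ref{two-sided} and Theorem \ref{criterion}, the algebra
\[k\big\langle x,y,u_x,u_y,v\ \big|\ [x,u_x]+[y,u_y]+v([x,y]-1)\big\rangle\]
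is a left and right fir in characteristic $0$. In positive characteristic, it has global dimension $2$ on both sides.
\end{exam}

\end{document}
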